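\documentclass[onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Coarse-graining in time to all orders:\\
Exact gradient expansion and low temperature relaxation in Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The functional Renormalisation Group (fRG) description of an overdamped Brownian particle has relied on numerical solutions of truncated flow equations, which lose accuracy at low temperature. We show that, with the Callan-Symanzik regulator, every order of the gradient expansion of the effective equation of motion is given exactly by quadratures. In particular we obtain the exact Wavefunction Renormalisation (WFR). We prove that the decay rate at order $N$ converges monotonically and geometrically to the Fokker-Planck gap at every temperature, and relate the ratio of convergence to the spectral weight of the slowest mode. We also find the activation energy seen at order $N$ in a general confining potential. For a double well with escape barrier $B$ and bias $\Delta$ it is $\max(0,B-\Delta/N)$. WFR thus suffices for degenerate wells, where it also gives the Kramers prefactor, but no finite order suffices for biased ones. A resummation of the same coefficients removes this obstruction. We prove that it approximates the covariance uniformly in time and down to zero temperature, that it converges for the average position and variance from any starting point, and that at a fixed finite level it describes barrier escape with exponentially small error.
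\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Thermally driven motion in a potential is a standard model of slow processes, from chemical reactions \cite{Kramers} to light scalar fields during inflation \cite{Moreau}. The timescales of interest are often far longer than those of the noise. It is then attractive to integrate the noise out and to work with a deterministic \emph{effective equation of motion} (EEOM) for the average position $\chi(t)$. The functional Renormalisation Group (fRG) does this gradually, through the flow \cite{Wetterich,Morris94}
\begin{equation}\label{eq:wetterich}
\partial_k\Gamma_k=\tfrac12\,{\rm STr}\Big[\partial_kR_k\,\big(\Gamma_k^{(2)}+R_k\big)^{-1}\Big]
\end{equation}
of an effective action $\Gamma_k$, where the regulator $R_k$ is removed as $k\to0$.

Wilkins, Rigopoulos and Masoero \cite{WRM} carried out this programme for the overdamped Langevin equation, using the supersymmetric flows of \cite{Synatschke}. They kept the first two orders of the gradient expansion, the Local Potential Approximation (LPA) and Wavefunction Renormalisation (WFR), and integrated the truncated flow numerically. Their covariance, average position and variance agreed well with simulations at high temperature and progressively less well at low temperature. They attributed this to the spectral content of the relaxation. They left open the quantitative form of this link, the benefit of higher orders and the treatment of barrier escape.

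The highest order we know of for this model is the next one, computed numerically by Heilmann et al.\ \cite{Heilmann}, who also found a breakdown once a sizeable barrier forms; see \cite{Bonanno} for the non-supersymmetric analogue. The static part of the flow is known to be exact \cite{Guilleux,Sahu}, and the two-point function has been studied in perturbation theory and for many components \cite{Moreau}. In field theory, convergence of the gradient expansion has been argued from the analytic structure of the two-point vertex \cite{Balog}, while Morris has recently shown that the expansion diverges when it is inserted into flows with smooth momentum cutoffs \cite{Morris26}.

In this work we replace the truncated flow by the exact one, and comparison with simulations by error bounds. We obtain all coefficient functions of the non-linear EEOM and determine how fast the resulting decay rates converge. We show when they miss the Arrhenius law, and prove that a resummation remains accurate as the temperature goes to zero. Throughout, ``order $N$'' refers to the expansion of the \emph{exact} effective action.

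Several of our tools are classical. Correlation times of one-dimensional diffusions are known to reduce to quadratures \cite{Jung}, as does the closely related friction coefficient for slow driving \cite{Sivak,Zulkowski}. Our recursion is of the Chapman-Enskog type used for slow driving in \cite{Mandal}, but with the mean prescribed instead of the force. That the correlation time of a biased double well can differ exponentially from the inverse gap was explained by Garanin \cite{Garanin}; this is the first-order case of our equation (\ref{eq:BN}). The resummation we use is a Galerkin form of the generalised moment expansion of Nadler and Schulten \cite{Nadler}. What is new, to our knowledge, is the all-order solution (\ref{eq:rec}) for the effective action, the convergence law (\ref{eq:conv})--(\ref{eq:kappa}), the activation energies (\ref{eq:BN}), and the error bounds (\ref{eq:errG})--(\ref{eq:unifrate}) with their control of the low temperature limit.

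Sec.~\ref{sec:BM} recalls the spectral expansion and the definition of the EEOM, and Sec.~\ref{sec:sol} gives the exact gradient expansion. In Sec.~\ref{sec:eq} we study the decay rate in equilibrium and its low temperature limit. Sec.~\ref{sec:relax} introduces the resummed EEOM and states its accuracy in and out of equilibrium. We conclude in Sec.~\ref{sec:sum}. The longer proofs are in Appendices \ref{app:rem}--\ref{app:levels}.

\section{Brownian Motion and its effective action}\label{sec:BM}

We use the dimensionless Langevin equation
\begin{equation}\label{eq:langevin}
\dot x=-V'(x)+\eta(t),\qquad \av{\eta(t)\eta(t')}=2D\,\delta(t-t'),
\end{equation}
where $D=\Upsilon/2$ in terms of the temperature parameter of \cite{WRM}. The potential is smooth on an interval $(x_-,x_+)$, finite or infinite, and $\min V=0$. Let $\rho(x)$ be $1+|x|$ plus the inverse distances to any finite ends. We call a function \emph{tame} if it and each of its derivatives are bounded by a multiple of some power of $\rho$. We assume that
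\begin{enumerate}
\item $V$ is tame, and $V''\ge c>0$ outside a compact interval $\mathcal C$;
\item at a finite end both $V$ and the product of $|V'|$ with the distance to that end diverge.
\end{enumerate}
Then $V''\ge-b$ everywhere for some $b\ge0$. Inside $\mathcal C$ the potential is arbitrary, and all three potentials of \cite{WRM} are covered. The letter $C$ denotes positive constants, which may change from line to line. In low temperature estimates they are independent of $D\in(0,D_0]$, where $D_0$ is arbitrary but fixed.

\subsection{The Fokker-Planck operator and the spectral expansion}

Let $p\propto e^{-V/D}$ be the Boltzmann density, $F(x)=\int_{x_-}^xp$ its distribution function and $\av{\cdot}$ the corresponding average. We write $y=x-\av x$ and $\sigma^2=\av{y^2}$. Observables evolve with $e^{-tH}$, where
\begin{equation}
H=-D\partial_x^2+V'\partial_x,\qquad \av{f\,Hg}=D\av{f'g'}.
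\end{equation}
The operator $H$ is self-adjoint in $L^2(p)$, with eigenvalues $0=E_0<E_1<\dots$ and orthonormal eigenfunctions $\psi_n$. The derivatives $\psi_n'$, $n\ge1$, are the eigenfunctions of the supersymmetric partner $H+V''$, which is unitarily equivalent to
\begin{equation}\label{eq:partner}
-D\partial_x^2+\frac{V'^2}{4D}+\frac{V''}{2}
\end{equation}
with Dirichlet conditions. Being a ground state, $\psi_1'$ can be taken positive.

The equilibrium covariance is
\begin{equation}\label{eq:spectral}
G(t)=\sigma^2\sum_{n\ge1}W_ne^{-E_nt},\qquad W_n=\frac{\av{y\psi_n}^2}{\sigma^2},
\end{equation}
and its weights satisfy
\begin{equation}\label{eq:sumrules}
\sum_nW_n=1,\qquad \sum_nW_nE_n=\frac D{\sigma^2}\equiv\lambda_0 .
\end{equation}
Since $E_1\av{y\psi_1}=D\av{\psi_1'}>0$, we always have $W_1>0$. On functions of zero mean, the inverse $A=H^{-1}$ is a quadrature:
\begin{equation}\label{eq:A}
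(Af)'(x)=\frac1{Dp(x)}\int_x^{x_+}fp,\qquad \av{Af}=0 .
\end{equation}
It preserves tameness (Appendix \ref{app:rem}), so the integrations by parts below produce no boundary terms.

\subsection{The effective equation of motion}

As in \cite{WRM,Heilmann} we use the Callan-Symanzik regulator, which amounts to $V\to V+kx^2/2$. With a response field $\tilde x$, and the usual Jacobian included in the measure, define
\begin{align}
e^{\mathcal W_k[J,h]}&=\int\mathcal Dx\,\mathcal D\tilde x\;\exp\int dt\,\big[-D\tilde x^2+i\tilde x(\dot x+V'+kx-h)+Jx\big],\\
\Gamma_k[\chi,\tilde\chi]&=\int dt\,\big(J\chi-ih\tilde\chi+ik\tilde\chi\chi\big)-\mathcal W_k[J,h],
\end{align}
where $\chi$ and $\tilde\chi$ are the means of $x$ and $\tilde x$. This $\Gamma_k$ obeys (\ref{eq:wetterich}) by construction. Conservation of probability gives $\mathcal W_k[0,h]=0$, so $J=0$ corresponds to $\tilde\chi=0$, and
\begin{equation}\label{eq:Fdef}
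\mathcal F_k[\chi](t)\equiv i\,\frac{\delta\Gamma_k}{\delta\tilde\chi(t)}\bigg|_{\tilde\chi=0}=h(t)-k\chi(t).
\end{equation}
Here $h(t)$ is \emph{the external force that makes the average position follow $\chi(t)$}. The EEOM is $\mathcal F_0[\chi]=0$. In these variables the bosonic part of the LPA + WFR ansatz of \cite{WRM} is, up to a boundary term,
\begin{equation}\label{eq:ansatz}
\Gamma_k\simeq\int dt\,\big[D\zeta_{,\chi}^2\tilde\chi^2-i\tilde\chi\,(\zeta_{,\chi}^2\dot\chi+V_k')\big],
\qquad\text{so that}\qquad \mathcal F_k\simeq V_k'(\chi)+\zeta_{,\chi}^2\,\dot\chi .
\end{equation}
Computing $h$ for a prescribed $\chi(t)$ therefore gives the values that these functions, and their higher order analogues, take along the untruncated flow.

\section{Solution of the flow to all orders}\label{sec:sol}

\subsection{The recursion}

In this section $p$, $\av\cdot$, $y$ and $\sigma$ refer to the tilted density
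\begin{equation}
p(x)\propto\exp\big\{-[V(x)+kx^2/2-h_0x]/D\big\},
\end{equation}
with $h_0(k,\chi)$ fixed by $\av x=\chi$. Then $\partial_\chi h_0=D/\sigma^2$ and $\partial_\chi p=yp/\sigma^2$. A static trajectory requires the force $h_0$, so $V_k'=h_0-k\chi$ and $V_k+k\chi^2/2$ is the Legendre transform of the static free energy. This gives $\partial_kV_k=\sigma^2/2=\Upsilon/[4(k+V_k'')]$, the known exact LPA flow \cite{Guilleux,WRM}.

For the higher orders we need the positive function
\begin{equation}\label{eq:u}
u(x)=\frac1{\sigma^2p(x)}\int_x^{x_+}yp ,
\end{equation}
which is the Stein kernel of $p$ \cite{Stein} divided by the variance. Integration by parts gives
\begin{equation}\label{eq:stein}
\av{yf}=\sigma^2\av{uf'},\qquad \av u=1 .
\end{equation}
The Fokker-Planck equation with force $h(t)$ can be written as
\begin{equation}\label{eq:FP}
\partial_tP=\partial_x\big[Dp\,\partial_x(P/p)-(h-h_0)P\big],
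\end{equation}
with $p$ and $h_0$ evaluated at $\chi(t)$. We expand $P=p\,(1+g_1+g_2+\dots)$ and $h=h_0+h_1+\dots$, where the index counts time derivatives of $\chi$. Normalisation and the prescribed mean require $\av{g_n}=\av{yg_n}=0$. By (\ref{eq:stein}) the second condition is $\av{ug_n'}=0$. Integrating (\ref{eq:FP}) once in $x$ and collecting terms of order $n$ we obtain, with $g_0=1$,
\begin{equation}\label{eq:rec}
\begin{aligned}
S_n&\equiv\frac1p\int_{x_-}^x\partial_t(p\,g_{n-1})+\sum_{m=1}^{n-1}h_mg_{n-m},\\
h_n&=-\av{uS_n},\qquad Dg_n'=S_n+h_n,\qquad\av{g_n}=0 .
\end{aligned}
\end{equation}
This determines $\mathcal F_k=V_k'+h_1+h_2+\dots$ uniquely. Each order follows from lower ones by integrals over $x$. No integration in $k$ is needed, so one may set $k=0$ from the start.

The series is asymptotic in a precise sense. If $\chi$ varies on a timescale $1/\epsilon$, the force $h_0+\dots+h_N$ produces an average position $\chi(t)+O(\epsilon^{N+1})$. This is proved in Appendix \ref{app:rem}.

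\subsection{Wavefunction Renormalisation and the next order}

At first order $S_1=-u\dot\chi$. Hence $h_1=Z_1\dot\chi$, where the exact WFR function is
\begin{equation}\label{eq:Z1}
Z_1(k,\chi)=\zeta_{,\chi}^2=\av{u^2}=\frac1{\sigma^4}\int\frac{dx}{p(x)}\Big(\int_x^{x_+}yp\Big)^2 .
\end{equation}
As $\av u=1$ we have $Z_1\ge1$, with equality only for a harmonic potential. Also $g_1=g\dot\chi$, where $Dg'=Z_1-u$ and $\av g=0$.

At second order we write $u=(Z_1y-Dg)'$ and integrate by parts. Since $\partial_t(pg_1)$ has vanishing zeroth and first moments,
\[
h_2=-D\int g\,\partial_t(pg_1)\,dx-Z_1\av{ug}\dot\chi^2 .
\]
Equation (\ref{eq:stein}) gives $\int g\,\partial_\chi(pg)\,dx=\frac12\partial_\chi\av{g^2}+\av{ugg'}$. Collecting terms,
\begin{equation}\label{eq:second}
\mathcal F_k=V_k'+Z_1\dot\chi-Z_2\ddot\chi-\tfrac12(\partial_\chi Z_2+Y)\dot\chi^2+\dots,
\qquad Z_2=D\av{g^2},\quad Y=-2\av{g\,(u-Z_1)^2}.
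\end{equation}

These formulae can be checked against the literature. At one loop $u\simeq1+ay$, with $a=-V'''/2\omega$ and $\omega=V''+k$, and so
\[
Z_1-1\simeq Da^2/\omega,\qquad Z_2\simeq Da^2/2\omega^2,\qquad Y\simeq2Da^3/\omega^2 .
\]
For $V'\sim\chi^3$, $k=0$ and $\Upsilon=1$ we get $\zeta_{,\chi}-1\sim1/(12\chi^4)$, $2Z_2\sim1/(18\chi^6)$ and $Y\sim-1/(9\chi^7)$. These are the large field tails of the three functions $Z'$, $X$ and $Y$ in Eq.~(2.37) of \cite{Heilmann}.

At two loops the exact and truncated flows differ. For $V=\omega x^2/2+v_4x^4/24$ and $k=\chi=0$ we have $u=1-v_4(x^2-\sigma^2)/6\omega+O(v_4^2)$, which gives
\begin{equation}
Z_1=1+\frac{\Upsilon^2v_4^2}{72\,\omega^4}+O(v_4^3).
\end{equation}
This agrees with the diagrammatic result, Eq.~(65) of \cite{Moreau}. To the same order the truncated flow of \cite{WRM} reads $\partial_k\zeta_{,\chi}=-\frac\Upsilon4[\zeta_{,\chi\chi\chi}(\omega+k)^{-2}+\frac34v_4^2\chi^2(\omega+k)^{-4}]$, and yields $1/64$ in place of $1/72$.

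\section{Equilibrium}\label{sec:eq}

We now set $k=0$ and linearise about $\chi_{eq}$, where $h_0=0$. For $\chi-\chi_{eq}\propto e^{-zt}$,
\begin{equation}\label{eq:gamma}
\mathcal F_0=\gamma(z)\,(\chi-\chi_{eq}),\qquad \gamma(z)=\lambda_0-\sum_{n\ge1}Z_nz^n ,
\end{equation}
which defines $Z_n$ for all $n$. The constant $\lambda_0=V_0''(\chi_{eq})$ is the LPA decay rate. The rate at order $N\ge1$ is the positive root of
\begin{equation}\label{eq:lambdaN}
Z_1\lambda_N+Z_2\lambda_N^2+\dots+Z_N\lambda_N^N=\lambda_0 .
\end{equation}
For $N=1$ this is the WFR formula of \cite{WRM}, and for $N=2$ it is the pole condition of \cite{Heilmann}.

\subsection{Convergence of the decay rate}

For a weak force, $P=p(1+f)$ obeys $\dot f=-H(f-hy/D)$. With $h\propto e^{-zt}$ the solution is $f=(1-zA)^{-1}hy/D$, and $\chi-\chi_{eq}=\av{yf}$. Hence
\begin{equation}\label{eq:M}
\frac{\lambda_0}{\gamma(z)}=M(z)\equiv\sum_{n\ge1}\frac{W_n}{1-z/E_n}=\sum_{j\ge0}M_jz^j,
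\qquad M_j=\frac{\av{yA^jy}}{\sigma^2}.
\end{equation}
If $W_1=1$ the potential is harmonic and the LPA is exact, so we assume $W_1<1$.

Let $\Pi$ project orthogonally to $y$, and put $w=\Pi Ay/\sigma$. Block inversion of $1-zA$ gives
\[
1/M(z)=1-M_1z-z^2\av{w\,(1-z\Pi A\Pi)^{-1}w}.
\]
The operator $\Pi A\Pi$ is positive and compact. Its spectral decomposition yields
\begin{equation}\label{eq:Zn}
Z_1=\lambda_0M_1,\qquad Z_n=\sum_i\beta_i\,z_i^{\,2-n}\quad(n\ge2),\qquad \beta_i>0,
\end{equation}
where the $z_i>0$ are the zeros of $M$. All $Z_n$ are therefore positive, an instance of Kaluza's theorem on reciprocal series \cite{Kaluza}, and $\lambda_N$ is well defined.

Let $E'\ge E_2$ be the next level after $E_1$ with non-zero weight. The function $M$ is positive below $E_1$ and increases from $-\infty$ to $+\infty$ on $(E_1,E')$. The radius of convergence of (\ref{eq:gamma}) is thus the unique zero $z_1$ in that interval. In particular
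\begin{equation}
\kappa\equiv E_1/z_1<1 ,
\end{equation}
so the physical decay rate always lies inside the disc of convergence.

Since $\gamma(E_1)=0$, the positive numbers $r_n=Z_nE_1^n/\lambda_0$ sum to one. Equation (\ref{eq:lambdaN}) reads $\sum_{n\le N}r_n(\lambda_N/E_1)^n=1$, which shows that $\lambda_N$ decreases with $N$ and exceeds $E_1$. With $\epsilon_N=\sum_{n>N}r_n$ it also gives $(\lambda_N/E_1)(1-\epsilon_N)\le1$. Now $\epsilon_1=1-E_1M_1\le1-W_1$, and (\ref{eq:Zn}) implies $\epsilon_{N+1}\le\kappa\epsilon_N$. We conclude that, at every temperature,
\begin{equation}\label{eq:conv}
\lambda_0>\lambda_1>\lambda_2>\dots>E_1,\qquad 1-\frac{E_1}{\lambda_N}\le(1-W_1)\,\kappa^{N-1}.
\end{equation}
The ratio $\kappa$ is sharp. Indeed $\epsilon_N\ge r_{N+1}\ge\kappa^N/C$, while
$\epsilon_N\le(\lambda_N/E_1-1)\sum_{n\le N}nr_n(\lambda_N/E_1)^{n-1}$, and the last sum stays bounded because $\lambda_N\to E_1<z_1$.

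\subsection{Comparison with the spectral expansion}

The condition $M(z_1)=0$ is
\[
\frac{W_1}{z_1/E_1-1}=\sum_{n\ge2}\frac{W_n}{1-z_1/E_n}.
\]
The right hand side lies between $1-W_1$ and $(1-W_1)/(1-z_1/E')$. Rearranging, and using (\ref{eq:sumrules}) in the last step, we find
\begin{equation}\label{eq:kappa}
1-W_1\;\le\;\kappa\;\le\;1-W_1+W_1\frac{E_1}{E_2}\;\le\;\frac{\lambda_0}{E_2}.
\end{equation}
For the decay rate, this is the quantitative relation sought in \cite{WRM}. \emph{Up to a correction of at most $E_1/E_2$, the expansion parameter is the fraction of the variance not carried by the slowest mode.} By (\ref{eq:conv}), the relative error at order $N$ is at most $\kappa^N$.

The formulae apply equally to a flat potential between reflecting walls, where they can be evaluated by hand. On $(0,1)$ with $D=1$ we have $u=6x(1-x)$, $Z_1=6/5$ and $Z_2=1/700$. Then
\begin{equation}\label{eq:box}
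\lambda_0=12,\qquad\lambda_1=10,\qquad\lambda_2=20\sqrt{462}-420\approx9.884,\qquad E_1=\pi^2\approx9.870 .
\end{equation}

\subsection{Low temperatures}

Define
\begin{equation}
V_-(x)=\min_{x'\le x}V(x'),\qquad V_+(x)=\min_{x'\ge x}V(x'),\qquad \Delta(x)=V_-(x)+V_+(x).
\end{equation}
At least one of $V_\pm(x)$ vanishes, so $\Delta(x)$ is the bias between the two sides of $x$. In Appendix \ref{app:lowT} we prove that for every $N\ge1$
\begin{equation}\label{eq:BN}
\lim_{D\to0}\big(-D\ln\lambda_N\big)=B_N\equiv\max_x\Big[V(x)-\Delta(x)-\frac{\Delta(x)}N\Big].
\end{equation}
This should be compared with the Arrhenius law for the gap \cite{Kramers,HKS}, which is recovered in the same appendix:
\begin{equation}\label{eq:B}
\lim_{D\to0}\big(-D\ln E_1\big)=B\equiv\max_x\,[V(x)-\Delta(x)].
\end{equation}
If $B>0$, a finite order has the correct activation energy only when a rate-limiting barrier separates two \emph{global} minima. Otherwise every finite order overestimates the rate by an exponentially large factor.

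For a double well whose upper minimum lies at height $\Delta$ and has escape barrier $B$, equation (\ref{eq:BN}) becomes
\begin{equation}
B_N=\max(0,\,B-\Delta/N).
\end{equation}
The unequal Lennard-Jones potential of \cite{WRM} has $\Delta\approx9$ and $B$ slightly below one. About ten orders are needed before any activation energy survives as $D\to0$.

Low temperature is not itself the obstacle. Suppose the only critical points of $V$ are two minima of equal depth and one maximum, all non-degenerate. Then $\sigma^2$ has a positive limit, so $\lambda_0=O(D)$. The low levels of $H$ converge to those of its harmonic approximations at the critical points \cite{Simon83}, of which exactly two vanish, so $E_2$ has a positive limit. Equations (\ref{eq:conv}) and (\ref{eq:kappa}) then give
\begin{equation}
\lambda_N=E_1\,[1+O(D^N)] .
\end{equation}
The exact WFR function (\ref{eq:Z1}) thus reproduces the Kramers rate together with its prefactor.

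\section{Relaxation towards Equilibrium}\label{sec:relax}

\subsection{Barrier escape under LPA + WFR}

Keeping the full $\chi$ dependence of $Z_1\dot\chi=-V_0'(\chi)$ does not cure the biased double well. Let the barrier top be at $x_s$ and the metastable minimum at $x_b>x_s$. The convex envelope $V_c$ of $V$ is linear, with slope $h_*>0$, on an interval containing both points in its interior.

For a fixed tilt below or above $h_*$, the density concentrates to the left or to the right of this interval as $D\to0$. For $\chi$ near $x_b$ we therefore have $V_0'(\chi)=h_0\to h_*$, and $D\ln p\to V_c-V$ on the interval. Near $x_s$ the inner integral in (\ref{eq:Z1}) is then not exponentially small, and so
\begin{equation}
\liminf_{D\to0}D\ln Z_1\ge V(x_s)-V_c(x_s)>V(x_s)-V(x_b)=B .
\end{equation}
The trajectory leaves the metastable well exponentially too slowly, although by (\ref{eq:BN}) its final approach to equilibrium is exponentially too fast. The expansion has to be resummed.

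\subsection{The resummed effective equations of motion}

Let $O(x)$ be a tame observable, for us $x$ or $x^2$. Write $o=O-\av O=\sum_{n\ge1}c_n\psi_n$. For a particle released at $x_0$, the exact average of $O$ is
\[
O(t)=\av O+(e^{-tH}o)(x_0).
\]
For $O=x$ all rates in this expression are zeros of $\gamma(z)$, however far $x_0$ is from equilibrium. This suggests keeping the equation of motion linear and placing all dependence on $x_0$ in the amplitudes.

Using the quadrature (\ref{eq:A}), define
\begin{equation}
o_n=A^no,\qquad \mu_n=\av{o\,o_n},\qquad \mu_{-1}=D\av{o'^2}.
\end{equation}
The \emph{resummed EEOM at level $N$} is
\begin{equation}\label{eq:EEOM}
\sum_{n=0}^{N-1}\big(\mu_{m+n}\dot X_n+\mu_{m+n-1}X_n\big)=0\quad(0\le m<N),\qquad X_n(0)=\delta_{n0},
\end{equation}
and its prediction is
\begin{equation}\label{eq:ON}
O_N(t)=\av O+\sum_{n=0}^{N-1}X_n(t)\,o_n(x_0).
\end{equation}
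One solution of (\ref{eq:EEOM}) serves for all initial positions. Taking $O=x$ gives $\chi_N(t)$ and the covariance $G_N(t)=\sum_n\mu_nX_n(t)$. Taking also $O=x^2$ gives ${\rm Var}_N=(x^2)_N-\chi_N^2$.

Equation (\ref{eq:EEOM}) is the orthogonal projection of $\dot f=-Hf$ onto $\mathcal K_N={\rm span}(o_0,\dots,o_{N-1})$.\footnote{If these functions are linearly dependent, $\mathcal K_N$ is invariant and the projection is exact.} Its decay rates are therefore real and at least $E_1$, so there are no runaway solutions. We denote the smallest rate for $O=x$ by $\Lambda_N$.

For $O=x$ we have $\mu_{-1}=D$ and $\mu_n=\sigma^2M_n$. By (\ref{eq:M}), the system (\ref{eq:EEOM}) is then fixed by the gradient coefficients $\lambda_0,Z_1,\dots,Z_{2N-2}$, and amounts to a Pad\'e resummation of the type introduced in \cite{Nadler}. Level one is the linearised LPA. Level two replaces $\gamma(z)$ by
\begin{equation}
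\lambda_0-z-\frac{(Z_1-1)^2\,z}{Z_1-1-Z_2z},
\end{equation}
which has the bare kinetic term at high frequency and the renormalised one at low frequency. This fits the observation in \cite{WRM} that the LPA does better at early times and WFR at late times. In the example (\ref{eq:box}) it gives $\Lambda_2=90-2\sqrt{1605}\approx9.875$.

\subsection{Accuracy at a given temperature}

The following three bounds are proved in Appendix \ref{app:err}. They hold for every admissible potential and every temperature, with the numerical constants shown. For the covariance,
\begin{equation}\label{eq:errG}
\sup_{t\ge0}\frac{|G(t)-G_N(t)|}{G(0)}\le\frac{\sqrt2}{E_N}\sum_{n>N}W_nE_n\le\frac{\sqrt2\,\lambda_0}{E_N}.
\end{equation}
Out of equilibrium the initial position enters through the single quantity
\begin{equation}\label{eq:T}
\mathcal T(x_0)=\frac1D\int_{x_-}^{x_0}\frac{F^2}p+\frac1D\int_{x_0}^{x_+}\frac{(1-F)^2}p ,
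\end{equation}
and we have
\begin{align}
\sup_{t\ge0}|O(t)-O_N(t)|&\le3\,\Big[\frac{\mathcal T(x_0)}{E_N}\sum_{n>N}c_n^2E_n^2\Big]^{1/2},\label{eq:errsup}\\
|O(t)-O_N(t)|&\le6\sqrt{\mu_{-1}\mathcal T(x_0)}\;\Big(\frac{\sqrt{\nu N}}{E_{N-\nu+1}\,t}\Big)^{\nu},\qquad \nu=1,\dots,N .\label{eq:errt}
\end{align}

Equations (\ref{eq:errG}) and (\ref{eq:errsup}) bound the error at level $N$ by the tail of the spectral expansion beyond its $N$th term, although no eigenvalue or eigenfunction is used in constructing (\ref{eq:EEOM}). Equation (\ref{eq:errt}) expresses coarse-graining in time: of the $N$ levels, $N-\nu$ remove the slowest modes from the error, and each remaining one gains a power of the ratio of a fast timescale to $t$. The weight $W_1$, which controlled the failure of the plain expansion, no longer limits the accuracy.

\subsection{Accuracy down to zero temperature}

Assume now that the critical points of $V$ are non-degenerate. Appendix \ref{app:levels} shows that there is a constant $L$, depending only on $V$, such that for all $D$
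\begin{equation}\label{eq:levels}
E_n\ge\frac n{eL}-\frac b2 .
\end{equation}
Every $H^jo$ is tame, so every sum $\sum_nc_n^2E_n^{j}$ is finite. At fixed temperature the errors (\ref{eq:errG}) and (\ref{eq:errsup}) therefore fall faster than any power of $N$.

For $D\le D_0$, Appendix \ref{app:lowT} gives $\lambda_0\le C$ and $\mathcal T(x_0)\le e^{C/D}$, the latter uniformly for $x_0$ in a compact set. This has three consequences.

\emph{Covariance.} For all sufficiently large $N$, equations (\ref{eq:errG}) and (\ref{eq:levels}) give
\begin{equation}\label{eq:unifG}
\sup_{0<D\le D_0}\;\sup_{t\ge0}\;\frac{|G(t)-G_N(t)|}{G(0)}\le\frac CN .
\end{equation}
The level needed for a given accuracy does not grow as the temperature is lowered, whatever the wells and barriers of $V$.

\emph{Average position and variance.} Fix $t_0>0$, and set $\beta=\min\{1/2,(t_0/4e^2L)^2\}$ and $\nu=\lfloor\beta N\rfloor$. For $N\ge\max(1/\beta,\,2eLb)$ we have $\nu\ge1$ and $E_{N-\nu+1}\ge N/(4eL)$. Applying (\ref{eq:errt}) to $x$ and $x^2$ gives
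\begin{equation}\label{eq:unifO}
|\chi(t)-\chi_N(t)|+|{\rm Var}(t)-{\rm Var}_N(t)|\le e^{C/D}\Big(\frac{t_0}{e\,t}\Big)^{\lfloor\beta N\rfloor}
\qquad(t\ge t_0,\;D\le D_0),
\end{equation}
with $C$ independent of $N$ and $t$. An accuracy $\varepsilon$ for all $t\ge t_0$ thus needs only $N=O(1/D+\ln(1/\varepsilon))$, even though the relaxation may last a time $e^{B/D}$. On activated timescales $t\ge t_0e^{\theta_0/D}$, for any fixed $\theta_0>0$, a \emph{fixed} level with $\theta_0\lfloor\beta N\rfloor>C$ already has an exponentially small error. The whole sequence of escapes from metastable wells is then reproduced.

\emph{Decay rate.} If $B>0$, there are constants $\alpha>0$ and $N_0$, depending only on $V$, such that for all small $D$ and all $N>N_0$
\begin{equation}\label{eq:unifrate}
0\le1-\frac{E_1}{\Lambda_N}\le2\,e^{-\alpha(N-N_0)/D}.
\end{equation}
This is proved in Appendix \ref{app:levels}. In a biased potential no $\lambda_N$ has the right Arrhenius exponent. Once resummed, finitely many of the same coefficients give the exponent, the prefactor and every power correction to it.

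\section{Summary}\label{sec:sum}

We have obtained the gradient expansion of the effective equation of motion for Brownian motion exactly, at all orders and all values of the Callan-Symanzik scale. The WFR function, previously the numerical solution of a truncated partial differential equation, is the quadrature (\ref{eq:Z1}).

The exact coefficients allowed us to answer the questions raised in \cite{WRM}. Higher orders always improve the decay rate, and they do so geometrically, with a ratio tied to the spectrum by (\ref{eq:kappa}). The loss of the Arrhenius law at low temperature is caused by bias between wells, and order $N$ retains only a $1/N$ share of that bias in its exponent. The resummed equations (\ref{eq:EEOM}) remove this defect. They describe the covariance, the average position, the variance and barrier escape with proven errors down to zero temperature.

Some limits of these results should be kept in mind. Convergence of the plain expansion is proved for the two-point vertex, while the non-linear series is only shown to be asymptotic. We make no claim about sequences of self-consistently truncated flows or about other regulators, so there is no conflict with \cite{Morris26}. For a point initial condition at times of order one, our bound needs a level proportional to $1/D$. The bounds also assume exact quadratures, and we have not studied the numerical conditioning of (\ref{eq:EEOM}).

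The quadratures are special to one degree of freedom. The proofs of (\ref{eq:conv}), (\ref{eq:kappa}) and (\ref{eq:errG}), however, use only that $H$ is self-adjoint with discrete spectrum. They hold for any Cartesian coordinate of a confined many-particle gradient system, with $E_n$ running over the distinct levels to which that coordinate couples. Computing the coefficients $Z_n$ in such systems is a natural next task for the fRG.

\appendix

\section{The remainder of the gradient expansion}\label{app:rem}

By our assumptions $\rho^{n+2}p$ decreases towards each end of the interval, sufficiently close to that end, for every $n$. Near $x_+$ we therefore have
\[
\int_x^{x_+}\rho^np\le\rho(x)^{n+2}p(x)\int\rho^{-2},
\]
and similarly near $x_-$. If $f$ is tame with $\av f=0$, then $w=p^{-1}\int_{x_-}^xfp=-p^{-1}\int_x^{x_+}fp$ is bounded by a multiple of a power of $\rho$. So are its derivatives, because $w'=f-wp'/p$. The same holds for the tilted densities, where derivatives in $\chi$ only insert polynomial factors. Hence (\ref{eq:A}) preserves tameness, and by induction every $g_n$ is tame, locally uniformly in $\chi$.

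Let $\chi(t)=\bar\chi(\epsilon t)$, with $\bar\chi$ smooth and constant for negative arguments. Start in equilibrium and apply $h=h_0+\dots+h_N$ for $0\le t\le1/\epsilon$. Define $g_{N+1}$ by $Dg_{N+1}'=S_{N+1}$ and $\av{g_{N+1}}=0$. Then $\tilde P=p\,(1+g_1+\dots+g_{N+1})$ has mean $\chi+O(\epsilon^{N+1})$. It solves (\ref{eq:FP}) up to a residual that is $O(\epsilon^{N+2})$ in the norm $\int(1+x^2)|\cdot|\,dx$.

Fix $x_c\in\mathcal C$. Since $h$ is bounded and $V''\ge c$ outside $\mathcal C$, the generator applied to $(x-x_c)^2$ is at most $C-c(x-x_c)^2$. The Fokker-Planck propagator is therefore bounded in the above norm, uniformly in time. Duhamel's formula over a time $1/\epsilon$ gives $P-\tilde P=O(\epsilon^{N+1})$, and the claim about the mean follows.

\section{Derivation of the activation energies}\label{app:lowT}

\emph{Reduction to one moment.} Put $a_n=Z_n/\lambda_0\ge0$. Equation (\ref{eq:M}) is equivalent to $M_j=\sum_{n=1}^ja_nM_{j-n}$ with $M_0=1$. Since $\sum_{n\le N}a_n\lambda_N^n=1$, induction gives $M_j\lambda_N^j\le1$ for $j\le N$. Conversely $a_n\le M_n\le M_N^{n/N}$ for $n\le N$ by Jensen's inequality, so $1\le\sum_{n\le N}(\lambda_NM_N^{1/N})^n$. Therefore
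\begin{equation}\label{eq:moment}
\tfrac12M_N^{-1/N}\le\lambda_N\le M_N^{-1/N}.
\end{equation}

\emph{Elementary estimates.} For $D\le D_0$ we have $\sqrt D/C\le\int e^{-V/D}\le C$. The mean and variance are bounded. Since $p\le C/\sqrt D$, we also have $\sigma^2\ge D/C$, that is $\lambda_0\le C$. Next,
\begin{equation}\label{eq:tail}
\int_x^{x_+}(1+|x'|)\,e^{-V(x')/D}dx'\le e^{-V_+(x)/D}\int_x^{x_+}(1+|x'|)\,e^{-[V(x')-V_+(x)]/D_0}dx'\le Ce^{-V_+(x)/D}.
\end{equation}
The constant is uniform in $x$, because near $x_+$ we have $V_+=V$ and $V''\ge c$. The mirror estimate holds with $V_-$. Thus $F\le CD^{-1/2}e^{-V_-/D}$ and $1-F\le CD^{-1/2}e^{-V_+/D}$. Inserting these in (\ref{eq:T}), and noting that $V-2V_\pm=-V$ near the relevant end, gives $\mathcal T(x_0)\le e^{C/D}$.

\emph{The exponent of $M_N$.} For $x\le x'$ let
\[
Q(x,x')=F(x)[1-F(x')],\qquad d(x,x')=V_-(x)+V_+(x'),
\]
and extend both symmetrically. For $f$ of zero mean, integration by parts gives Hoeffding's identity $\int_x^{x_+}fp=\int Q(x,x')f'(x')\,dx'$. Iterating (\ref{eq:A}), we obtain
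\begin{equation}\label{eq:chain}
\sigma^2M_N=D^{-N}\int d\xi_0\cdots d\xi_{N+1}\;\frac{\prod_{i=0}^NQ(\xi_i,\xi_{i+1})}{\prod_{i=1}^Np(\xi_i)} .
\end{equation}
The integrand is positive. Up to a constant and a power of $D$ it is at most $e^{\Phi/D}$, where
\[
\Phi=\sum_{i=1}^NV(\xi_i)-\sum_{i=0}^Nd(\xi_i,\xi_{i+1}).
\]
By Laplace's method for $F$ and $1-F$, $D$ times its logarithm tends to $\Phi$ locally uniformly.

As $V_-$ is non-increasing and $V_+$ is non-decreasing, $d(x,x')\ge\max[\Delta(x),\Delta(x')]$. Let $j$ maximise $\Delta(\xi_j)$ over $0\le j\le N+1$. Bound each link of the chain by the value of $\Delta$ at the endpoint whose index is nearer to $j$. This gives
\begin{equation}\label{eq:Phi}
\Phi\le\sum_{i=1}^N\big[V(\xi_i)-\Delta(\xi_i)\big]-\max_j\Delta(\xi_j)\le NB_N ,
\end{equation}
with equality when all $\xi_i$ sit at a maximiser in (\ref{eq:BN}).

Near the ends $\Delta=V$, so $V-\Delta$ is bounded, and the first inequality in (\ref{eq:Phi}) shows that $e^{\Phi/D_0}$ is integrable. Hence $\int e^{\Phi/D}\le Ce^{NB_N/D}$. Restricting (\ref{eq:chain}) to a small neighbourhood of the maximum gives the matching lower bound on the exponent. So $D\ln M_N\to NB_N$, and (\ref{eq:moment}) proves (\ref{eq:BN}).

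\emph{The exponent of $E_1$.} From (\ref{eq:stein}), $D\av{\psi_1'}=E_1\sigma^2\av{u\psi_1'}$. Since $\psi_1'>0$ this gives $E_1\ge D/\sup(\sigma^2u)$, a case of the bound of \cite{ChenWang}. By (\ref{eq:tail}) and its mirror, $\sigma^2u\le Ce^{(V-\Delta)/D}\le Ce^{B/D}$. In the other direction $E_1\le\lambda_N$ for all $N$, and $B_N\to B$. This proves (\ref{eq:B}).

\section{The error of the resummed equations}\label{app:err}

We combine two standard devices from the analysis of Krylov methods: contour integration of the resolvent error \cite{Hochbruck}, and trial polynomials that vanish on outlying eigenvalues \cite{Sluis}.

Let $f(t)=e^{-tH}o$ and $f_N(t)=\sum_nX_n(t)o_n$. Denote their Laplace transforms by $\hat f(s)$ and $\hat f_N(s)$. Both are analytic off $(-\infty,-E_1]$. Define
\[
a_s(v,w)=s\av{\bar vw}+D\av{\bar v'w'},\qquad
\|v\|_H^2=D\av{|v'|^2},\qquad \|v\|_s^2=|s|\av{|v|^2}+\|v\|_H^2 .
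\]
Then $a_s(v,\hat f)=\av{\bar vo}$ for all $v$, and $a_s(v,\hat f-\hat f_N)=0$ for all $v$ in the complex span of $\mathcal K_N$.

Take $|\arg s|=\theta\in[\pi/2,\pi)$ and write $c_\theta=\cos(\theta/2)$. For $\alpha_1,\alpha_2\ge0$ one has $|s\alpha_1+\alpha_2|\ge c_\theta(|s|\alpha_1+\alpha_2)$. So $|a_s(v,v)|\ge c_\theta\|v\|_s^2$, while $|a_s(v,w)|\le\|v\|_s\|w\|_s$. It follows that, for every $v\in\mathcal K_N$,
\begin{equation}\label{eq:cea}
\|\hat f-\hat f_N\|_s\le c_\theta^{-1}\|\hat f-v\|_s .
\end{equation}

Let $m+\nu=N$ with $m,\nu\ge0$, and choose
\begin{equation}
q(\tau)=(-s\tau)^\nu\prod_{j=1}^m\frac{s\,(1-E_j\tau)}{s+E_j},\qquad
v=\frac{sA+q(A)}{s\,(1+sA)}\,o .
\end{equation}
Since $q(-1/s)=1$, the fraction defining $v$ is a polynomial in $A$ of degree at most $N-1$. Hence $v\in\mathcal K_N$. As $\hat f=A(1+sA)^{-1}o$, we have $\hat f-v=-s^{-1}q(A)(1+sA)^{-1}o$. The polynomial $q$ vanishes at $1/E_1,\dots,1/E_m$, so
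\begin{equation}\label{eq:trial}
\|\hat f-v\|_s^2\le\frac1{c_\theta^2|s|^2}\sum_{n>m}\frac{c_n^2E_n\,|q(1/E_n)|^2}{1+|s|/E_n},
\qquad
|q(1/E_n)|\le\Big(\frac{|s|}{E_{m+1}}\Big)^{\nu}\prod_{j=1}^m\frac{|s|}{|s+E_j|}\quad(n>m).
\end{equation}
Each factor in the last product is at most $1/\sin\theta$, \emph{however small $E_j$ is}. This is the source of the uniformity in temperature.

To pass to values at $x_0$, note that any $w$ of zero mean satisfies $w(x_0)=\int_{x_-}^{x_0}Fw'-\int_{x_0}^{x_+}(1-F)w'$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:point}
|w(x_0)|\le\sqrt{\mathcal T(x_0)}\;\|w\|_H .
\end{equation}

\emph{Proof of (\ref{eq:errG}) and (\ref{eq:errsup}).} Take $s=i\omega$, $m=N$ and $\nu=0$, so that $c_\theta^2=1/2$. Keep the factor $j=N$ in (\ref{eq:trial}) and bound the others by one:
\begin{equation}\label{eq:axis}
\|\hat f-v\|_s^2\le\frac2{\omega^2+E_N^2}\sum_{n>N}\frac{c_n^2E_n}{1+|\omega|/E_n}.
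\end{equation}
For $o=y$ the orthogonality relation gives $\hat G-\hat G_N=a_s(\overline{\hat f-v},\hat f-\hat f_N)$. By (\ref{eq:cea}) its modulus is at most $\sqrt2\|\hat f-v\|_s^2$. We drop the denominator $1+|\omega|/E_n$ and integrate with $d\omega/2\pi$. Since $c_n^2=\sigma^2W_n$, the result is (\ref{eq:errG}).

For general $o$ we use instead $1+|\omega|/E_n\ge|\omega|/E_n$. Equations (\ref{eq:cea}) and (\ref{eq:axis}) give
\[
\|f(t)-f_N(t)\|_H\le\frac2\pi\Big(\sum_{n>N}c_n^2E_n^2\Big)^{1/2}\int_0^\infty\frac{d\omega}{\sqrt{\omega(\omega^2+E_N^2)}} .
\]
The integral is at most $4/\sqrt{E_N}$, and $8/\pi<3$. Together with (\ref{eq:point}) this proves (\ref{eq:errsup}).

\emph{Proof of (\ref{eq:errt}).} Let $\nu\ge1$ and invert the Laplace transform along the rays $\arg s=\pm\theta$, with $\theta>\pi/2$. Using (\ref{eq:cea}), (\ref{eq:trial}) and $\sum_nc_n^2E_n=\mu_{-1}$,
\[
\|f(t)-f_N(t)\|_H\le\frac{\sqrt{\mu_{-1}}}{\pi c_\theta^2\sin^m\theta}\int_0^\infty\frac{dr}r\Big(\frac r{E_{m+1}}\Big)^\nu e^{-rt|\cos\theta|}
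=\frac{\sqrt{\mu_{-1}}\;(\nu-1)!}{\pi c_\theta^2\sin^m\theta\,\big(|\cos\theta|\,E_{m+1}t\big)^\nu}.
\]
Choose $\cos^2\theta=\nu/2N$. Then $c_\theta^2\ge(2-\sqrt2)/4$. Also $\sin^{-m}\theta\le2^{\nu/2}$, because $1-\xi\ge4^{-\xi}$ on $[0,1/2]$. Finally $(\nu-1)!\le e(\nu/e)^\nu$. The right hand side is therefore at most
\[
\frac{4e}{\pi(2-\sqrt2)}\sqrt{\mu_{-1}}\,\Big(\frac{2\sqrt{\nu N}}{e\,E_{m+1}t}\Big)^\nu .
\]
The prefactor is below $6$ and $2/e<1$. Together with (\ref{eq:point}) this proves (\ref{eq:errt}).

\section{The spectrum at low temperature}\label{app:levels}

\emph{Proof of (\ref{eq:levels}).} The critical points are non-degenerate and lie in a compact set, so their number $n_c$ is finite. Since $V''\ge c$ near the ends, there is $c'>0$ such that $|V'(x)|$ is at least $c'$ times the distance from $x$ to the nearest one. With $L=n_c/c'$ this gives $\int e^{-tV'^2/4D}dx\le L\sqrt{4\pi D/t}$.

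The Golden-Thompson-Symanzik inequality \cite{SimonBook} states that ${\rm Tr}\,e^{-t(-D\partial_x^2+U)}\le(4\pi Dt)^{-1/2}\int e^{-tU}dx$. Applied to (\ref{eq:partner}) it yields
\[
n\,e^{-tE_n}\le\sum_{j\ge1}e^{-tE_j}\le\frac Lt\,e^{bt/2},
\]
in which $D$ has cancelled. The choice $t=eL/n$ gives (\ref{eq:levels}).

\emph{The weight of the slowest mode.} Let $\phi_n=W_nE_n/\lambda_0$, so that $\sum_n\phi_n=1$. Let $\varphi=\psi_1'>0$. Then $\av{\varphi^2}=E_1/D$ and $\phi_1=D\av\varphi^2/E_1$. Suppose $B>0$. By (\ref{eq:B}) we may take $D$ so small that $E_1\le\min(c/2,\,e^{-B/2D})$.

The eigenvalue equation of $H+V''$ gives
\[
E_1\av{\varphi^2}\ge\av{V''\varphi^2}\ge c\av{\varphi^2}-(c+b)\int_{\mathcal C}\varphi^2p .
\]
Moreover $Dp\varphi=E_1\int_x^{x_+}\psi_1p\le E_1$. Combining the two,
\[
\frac c{2(c+b)}\,\frac{E_1}D\le\int_{\mathcal C}\varphi^2p\le\frac{E_1\av\varphi}{D\min_{\mathcal C}p}.
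\]
Since $\min_{\mathcal C}p\ge e^{-C/D}$, we obtain $\phi_1\ge e^{-C/D}$.

\emph{Proof of (\ref{eq:unifrate}).} By (\ref{eq:levels}) we can fix $m\ge1$ such that $E_{m+1}\ge1$ for all $D$. For $N>m$ and $0<\delta<1$, let $\mathcal J$ be the set of $j\le m$ with $1-E_1/E_j>\delta$. It has at most $m-1$ elements. The polynomial
\[
q(\tau)=(E_1\tau)^{N-m}\prod_{j\in\mathcal J}\frac{\tau-1/E_j}{1/E_1-1/E_j}
\]
has degree at most $N-1$, so $v=q(A)y\in\mathcal K_N$. Its values $q_n=q(1/E_n)$ satisfy $q_1=1$, $q_j=0$ for $j\in\mathcal J$, and $|q_n|\le E_1^{N-m}\delta^{1-m}$ for $n>m$. The variational bound $\Lambda_N\le\av{vHv}/\av{v^2}$ then gives
\[
1-\frac{E_1}{\Lambda_N}\le\frac{\sum_n\phi_nq_n^2\,(1-E_1/E_n)}{\sum_n\phi_nq_n^2}\le\delta+\frac{E_1^{2(N-m)}}{\phi_1\,\delta^{2m-2}} .
\]
We have $E_1^{2(N-m)}/\phi_1\le e^{-B(N-N_0)/D}$ with $N_0=m+C/B$. For $N>N_0$ choose $\delta=e^{-\alpha(N-N_0)/D}$ with $\alpha=B/(2m-1)$. The right hand side is then at most $2\delta$, which is (\ref{eq:unifrate}).

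\end{document}
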